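\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Ent{\mathrm{Ent}}
\def\Id{\mathrm{Id}}
\def\Sym{\mathrm{Sym}}
\def\Tr{\mathrm{Tr}}
\def\cE{\mathcal E}
\def\one{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The sharp CLT for Wishart tensors of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when $\frac1{\sqrt d}\sum_{i=1}^d X_i^{\otimes p}$ is approximately Gaussian, for independent samples $X_i$ from an arbitrary isotropic log-concave measure on $\RR^n$. For even $p$ the threshold is $d\gg n^{3p/2}$, for every such measure. For odd $p$ it is $d\gg n^p$ for symmetric measures, and $d\gg n^{(3p-1)/2}$ in the worst case. We obtain matching upper and lower bounds in Wasserstein distance, Hellinger distance, relative entropy and Fisher information. For $p\ge3$, the threshold was previously known only for Gaussian samples. The main tool is a general central limit theorem in Fisher information, which applies to singular summands as soon as their number is linear in the dimension.
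\end{abstract}

\section{Introduction}
Fix an integer $p\ge2$ and let $X\sim\mu$ be an isotropic random vector in $\RR^n$. Let $T$ be either the \emph{full} tensor $X^{\otimes p}$ or its \emph{principal} part, which keeps only the entries with distinct indices. Writing $\Sigma$ for the covariance of $T$, put
\begin{equation}\label{eq:Y}
Y=\Sigma^{-1/2}(T-\EE T),\qquad \nu_d=\mathrm{Law}\Big(\frac1{\sqrt d}\sum_{i=1}^dY_i\Big),
\end{equation}
where the $Y_i$ are independent copies of $Y$. Thus $\nu_d$ is the law of a normalized \emph{Wishart tensor}. It lives in dimension $N=\binom{n+p-1}{p}$ or $N=\binom np$, and for $p=2$ it describes a sample covariance matrix. We ask how large $d$ must be, in terms of $n$, for $\nu_d$ to be close to the standard Gaussian $\gamma$.

Mikulincer \cite{Mik} showed that $d\gg n^{2p-1}$ suffices for unconditional, uniformly log-concave measures and, up to logarithms, for several classes of product measures. He proposed this as the threshold and raised the problem of treating general log-concave measures. De and Kunisky recently found the true threshold for Gaussian samples.

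\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{DK}}]\label{thm:DK}
Let $\mu$ be the standard Gaussian and let $T$ be principal. Put $d_*=n^{3p/2}$ for even $p$ and $d_*=n^p$ for odd $p$. The total variation distance between $\nu_d$ and $\gamma$ tends to $0$ if $d\gg d_*$, and to $1$ if $d\ll d_*$.
\end{theorem}

We extend the convergence threshold of Theorem \ref{thm:DK} in the following ways.
\begin{itemize}
\item The measure $\mu$ may be any isotropic log-concave measure. No independence, symmetry, smoothness or uniform convexity is needed.
\item The tensor may be full or principal, and the bounds do not depend on the smallest eigenvalue of $\Sigma$.
\item Convergence holds in Fisher information, hence in relative entropy, total variation and Wasserstein distance.
\item The rate is determined up to constants, separately for each $\mu$.
\end{itemize}

\subsection{Definitions and notations}
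\paragraph{Distances.} If $\nu$ has density $f$ with respect to $\gamma$, set
$$H^2(\nu,\gamma)=\int(\sqrt f-1)^2d\gamma,\quad \Ent(\nu\|\gamma)=\int\log f\,d\nu,\quad I(\nu\|\gamma)=\int|\nabla\log f|^2d\nu .$$
The Hellinger distance $H$ extends to singular $\nu$ in the usual way, and total variation lies between $H^2/2$ and $H$. With $\mathcal W_2$ the quadratic Wasserstein distance, it is classical that
\begin{equation}\label{eq:chain}
H^2\le\Ent,\qquad \mathcal W_2^2\le 2\,\Ent\le I .
\end{equation}
A Stein kernel of $\nu$ is a matrix field $\tau$ such that $\int\ip xfd\nu=\int\ip\tau{Df}d\nu$ for all smooth vector fields $f$ with bounded derivatives. The Stein discrepancy is $S(\nu)=\inf_\tau\|\tau-\Id\|_{L^2(\nu)}$. It dominates $\mathcal W_2(\nu,\gamma)$ \cite{LNP}.

\paragraph{Tensors and constants.} We write $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of vectors, matrices and tensors, and $\|\cdot\|_q$ for $L^q$ norms. For an isotropic $Y$ in $\RR^N$, let $\kappa_3=\EE Y^{\otimes3}$, let $\kappa_4$ be the fourth cumulant tensor, and put
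$$\cE_d=\frac{|\kappa_3|^2}{d}+\frac{N^2}{d^2}.$$
The letter $G$ denotes a standard Gaussian vector, independent of everything else, and $\gamma_v$ is the density of $\sqrt vG$. Positive constants $c,C$ may change from line to line. They depend only on $p$ and on the constant $A$ of Section \ref{sec:regular}, unless a subscript indicates a further dependence.

\subsection{Main results}
In the next three theorems, $\mu$ is any isotropic log-concave measure on $\RR^n$, the tensor is full or principal, and $n$ exceeds a constant depending on $p$. All constants are independent of $\mu$.

\begin{theorem}\label{thm:rate}
For $d\ge Cn^p$,
$$I(\nu_d\|\gamma)\le C\,\cE_d .$$
For every $d\ge1$,
$$\min\big\{H^2(\nu_d,\gamma),\,\mathcal W_2^2(\nu_d,\gamma)\big\}\ge c\min\{1,\cE_d\}.$$
\end{theorem}

By \eqref{eq:chain}, the quantities $H^2$, $\mathcal W_2^2$, $\Ent$ and $I$ are all of order $\cE_d$ once $\cE_d$ is small. The CLT holds in any one of them, or in total variation, if and only if $d\gg n^p+|\kappa_3|^2$. The next result evaluates this threshold.

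\begin{theorem}\label{thm:kappa}
\begin{enumerate}
\item If $p$ is even, then $cn^{3p/2}\le|\kappa_3|^2\le Cn^{3p/2}$.
\item If $p$ is odd and $\mu$ is symmetric, then $\kappa_3=0$.
\item If $p$ is odd, then $|\kappa_3|^2\le Cn^{(3p-1)/2}$. This order is attained by a product of centered exponential measures.
\end{enumerate}
\end{theorem}

So $d\gg n^{\lfloor3p/2\rfloor}$ is the optimal condition over all log-concave measures. The upper bound in Point 3 is the only place where we use the recent proofs of the KLS conjecture \cite{BKL,BK}. With the earlier estimate of \cite{Kla}, it holds up to a power of $\log n$.

Our last result concerns Stein's discrepancy, the distance used in \cite{Mik}.

\begin{theorem}\label{thm:stein}
For every $\epsilon>0$ and $d\ge Cn^{p+\epsilon}$, we have $S^2(\nu_d)\le C_\epsilon\,\cE_d$.
\end{theorem}

This gives the optimal condition $d\gg n^{\lfloor 3p/2\rfloor}$ in Stein's discrepancy as well. For odd $p$ and symmetric $\mu$, it misses the threshold of Theorem \ref{thm:rate} by a factor $n^\epsilon$, which we have not removed. We also do not treat the product measures of \cite{Mik} that only satisfy an $L_1$-Poincar\'e inequality.

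\subsection{Related work}
For $p=2$ and Gaussian entries, the threshold $n^3$ was found in \cite{BDER,JL}. Bubeck and Ganguly \cite{BG} extended it, in entropy and up to logarithms, to independent log-concave entries. They asked whether independence of the columns is enough. Theorems \ref{thm:rate} and \ref{thm:kappa} show that it is, once the matrix is normalized by its covariance. Other results based on Stein's method appear in \cite{NZ,FK}.

The scales $n^{3p/2}$ and $n^p$ were identified by Kunisky, Moore and Wein \cite{KMW}, as thresholds for low-degree tests in a closely related model. The closest work to ours is \cite{DK}. Besides Theorem \ref{thm:DK}, it gives Wasserstein bounds for Gaussian samples, and tests for samples with i.i.d.\ coordinates, including the scale $n^{(3p-1)/2}$ for skewed coordinates. Its authors expect their upper bound to extend to two special classes of product measures. Our lower bound uses tests of degree three and four, as these papers do.

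General bounds for bounded summands in $\RR^N$ need $d\gg N^2$ \cite{Zhai,Bonis,EMZ}. Better dependence on the dimension is known when the summand itself is log-concave or satisfies a Poincar\'e inequality \cite{JB,CFP,Mai}. Neither assumption holds for \eqref{eq:Y} in general.

Several of our ingredients have precedents. Entropy increments of random walks are used to control translations in \cite{BDKY}, and the spectral treatment of such estimates is in the spirit of \cite{Oza}. The entropy bound on a conditioned summand is Csisz\'ar's argument \cite{Csi}. The projection property of scores is the basis of \cite{JB}.

\subsection{Organization}
Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:method} states our general CLT, Theorem \ref{thm:main}. Section \ref{sec:lemmas} contains the three lemmas behind it, and Section \ref{sec:proofmain} completes its proof. Theorems \ref{thm:rate}, \ref{thm:kappa} and \ref{thm:stein} are proved in Sections \ref{sec:lower}, \ref{sec:kappa} and \ref{sec:stein}.

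\section{Preliminaries}\label{sec:prelim}
\subsection{Entropy and Fisher information}
Let $U$ be centered, with covariance $v\,\Id$ and density $\rho$. Define
$$K(U)=\EE\log\frac{\rho(U)}{\gamma_v(U)},\qquad \zeta(z)=\nabla\log\rho(z)+\frac zv,\qquad J(U)=\EE|\zeta(U)|^2 .$$
The relative Fisher information of $U/\sqrt v$ is then $vJ(U)$. We will use
\begin{equation}\label{eq:debruijn}
K(U)\le\frac v2J(U),\qquad K(U)\le K(U+\sqrt tG)+\frac t2J(U).
\end{equation}
The first is the logarithmic Sobolev inequality. The second follows from de Bruijn's identity $\frac d{dt}K(U+\sqrt tG)=-\frac12J(U+\sqrt tG)$ and the bound $J(U+\sqrt tG)\le J(U)$; see \cite{Bar}.

\subsection{Regular vectors}\label{sec:regular}
Call an isotropic vector $Y$ in $\RR^N$, with characteristic function $\phi$, \emph{$(A,p)$-regular} if, for all $\theta,\xi\in\RR^N$ and $q\ge2$,
\begin{align}
\|\ip Y\theta\|_q&\le Aq^p|\theta|,\label{eq:M}\\
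|\phi(\xi)|&\le A|\xi|^{-1/p}.\label{eq:F}
\end{align}
If $f$ is a polynomial of degree at most $p$ and $X$ is log-concave, then $\|f(X)\|_q\le Cq^p\|f(X)\|_2$ \cite{Bob,CW}. Moreover, by \cite[Theorem 4.1]{Kos}, for smooth $\varphi$ with $\|\varphi\|_\infty\le1$,
$$\mathrm{Var}(f(X))^{1/(2p)}\,\EE\varphi'(f(X))\le C\|\varphi'\|_\infty^{1-1/p}.$$
Taking $\varphi$ to be a sine wave gives \eqref{eq:F}. Hence \emph{every isotropic polynomial image of degree at most $p$ of a log-concave vector is $(A,p)$-regular, with $A$ depending only on $p$.} This applies to \eqref{eq:Y}.

Condition \eqref{eq:M} gives $\|Y\|_q\le Aq^p\sqrt N$ and, for unit $\theta$,
\begin{equation}\label{eq:tails}
\PP(|\ip Y\theta|>s)+\PP(|Y|>s\sqrt N)\le Ce^{-cs^{1/p}}.
\end{equation}
Conditioning on an independent copy $Y'$, we also get
\begin{equation}\label{eq:overlap}
\|\ip Y{Y'}\|_q\le C_q\sqrt N,\qquad|\EE Y^{\otimes k}|^2=\EE\ip Y{Y'}^k\le C_kN^{k/2}.
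\end{equation}

Put $Z_m=Y_1+\dots+Y_m$. Burkholder's inequality gives $\|\ip{Z_m}\theta\|_q\le C_q\sqrt m|\theta|$. Applied to the martingale $|Z_m|^2-mN$, whose increments are $2\ip{Z_{m-1}}{Y_m}+|Y_m|^2-N$, it gives
\begin{equation}\label{eq:shell}
\big\||Z_m|^2-mN\big\|_q\le C_q\,m\sqrt N\qquad(m\ge N).
\end{equation}

Finally, $1-|\phi(k\xi)|^2\le k^2(1-|\phi(\xi)|^2)$ for integers $k$, since $1-\cos kx\le k^2(1-\cos x)$. Together with \eqref{eq:F}, this yields, for some $\beta=\beta(A,p)>0$,
\begin{equation}\label{eq:gap}
1-|\phi(\xi)|^2\ge c\min\{1,|\xi|^2\},\qquad|\phi(\xi)|\le(1+|\xi|^2)^{-\beta}.
\end{equation}

\section{The method}\label{sec:method}
All of our convergence results come from the following theorem.

\begin{theorem}\label{thm:main}
Let $Y$ be an $(A,p)$-regular vector in $\RR^N$ and let $\nu_d$ be the law of $Z_d/\sqrt d$. For $d\ge CN$,
$$I(\nu_d\|\gamma)\le C\Big(\frac{|\kappa_3|^2}d+\frac{N^2}{d^2}\Big).$$
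\end{theorem}

By \eqref{eq:overlap}, $d\gg N^{3/2}$ always suffices, and $d\gg N$ suffices if $\kappa_3=0$. The hypotheses involve only one-dimensional marginals of $Y$. In particular, $Y$ may be supported on a variety of much smaller dimension, and the geometry of the map $X\mapsto Y$ plays no role. For example, the theorem covers Wishart tensors whose samples have coordinates $Q(G_j)$ for a fixed polynomial $Q$, another case considered in \cite{Mik}.

\subsection{High-level idea}
Write $K_m=K(Z_m)$, $J_m=J(Z_m)$, and
$$\Phi(t)=\frac{|\kappa_3|^2}t+\frac{N^2}{t^2}+\frac{N^3}{t^3}.$$
We prove two inequalities. The first says that, for $m\ge CN$, the Fisher information is essentially controlled by the entropy gained from one more summand:
$$J_m\lesssim(K_m-K_{m+1})+(J_m-J_{m+1})+\Phi(m)/m .$$
It rests on the fact that conditioning on a typical value of the sum barely changes the law of a single summand. This lets us use the gap \eqref{eq:gap} to discard the high frequencies of the score.

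The second inequality is $K_m\lesssim\Phi(t)+tJ_m$, obtained by adding Gaussian noise of variance $t$. Together, the two show that the entropy falls to the level $\Phi(t)$ on a time scale of $t$ summands. We start with a small $t$ and double it repeatedly. The waiting times form a geometric series, so no logarithm is lost.

\section{From entropy increments to Fisher information}\label{sec:lemmas}
In this section and the next, $Y$ is $(A,p)$-regular, and $\rho_m,\zeta_m$ are the density and relative score of $Z_m$. We will use that a ball of radius $R$ in $\RR^N$ has volume at most $(2\pi eR^2/N)^{N/2}$.

\subsection{Crude smoothness}
The proof of the first lemma borrows one-dimensional arguments from \cite{LV,BCG}.

\begin{lemma}\label{lem:crude}
For $m\ge CN$, the density $\rho_m$ is $C^3$, its derivatives up to order three vanish at infinity, and $\rho_m\le(C/m)^{N/2}$. Moreover, $\|\ip{\zeta_m(Z_m)}\theta\|_4\le C$ for every unit vector $\theta$.
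\end{lemma}

\begin{proof}
For $s\ge N+2$,
$$\int(1+|\xi|^2)^{-s}d\xi=\pi^{N/2}\frac{\Gamma(s-N/2)}{\Gamma(s)}\le\Big(\frac{2\pi}s\Big)^{N/2}.$$
The first claims now follow from \eqref{eq:gap} by Fourier inversion.

Write $\rho=\rho_m$, and let $\partial$ be the derivative in direction $\theta$. Fix a Schwartz function $k$ on $\RR$ whose Fourier transform takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. For $\lambda\ge1$ set $\rho^\lambda(z)=\int\rho(z-s\theta/\lambda)k(s)ds$. By Plancherel's theorem,
$$\|\rho-\rho^\lambda\|_2^2\le(1+\lambda^2)^{-\beta m}(C/m)^{N/2}.$$
Apply Cauchy--Schwarz on the ball of radius $\lambda^2\sqrt{mN}$. Outside it, use $\int|z|^2(\rho+|\rho^\lambda|)\le CmN$. For $m\ge CN$ this gives
$$\|\rho-\rho^\lambda\|_1\le(C\lambda^4)^{N/4}(1+\lambda^2)^{-\beta m/2}+C\lambda^{-4}\le C\lambda^{-4}.$$
Bernstein's inequality then gives $\|\partial^j(\rho^{2\lambda}-\rho^\lambda)\|_1\le C\lambda^{j-4}$. Summing over dyadic $\lambda$, we get $\|\partial^j\rho\|_1\le C$ for $j\le3$.

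Let $f\ge0$ be a $C^3$ function on $\RR$, let $x\in[l,l+1]$, and put $M_l=\sup_{[l-1,l+2]}(|f'|+|f''|)$. Taylor expansion of $f(x-f'(x)/M_l)\ge0$ shows that $f'(x)^2\le2M_lf(x)$. Summing over integers $l$,
$$\int\frac{f'^2}f\le C\int\big(|f'|+|f''|+|f'''|\big).$$
Applied on lines parallel to $\theta$, this gives $\int(\partial\rho)^2/\rho\le C$.

Now double the lower bound on $m$, so that $\rho=\rho_a*\rho_b$ with both factors satisfying the last estimate. Since $\partial^2\rho=\partial\rho_a*\partial\rho_b$, Cauchy--Schwarz gives
$$(\partial^2\rho)^2\le\rho\cdot\Big(\frac{(\partial\rho_a)^2}{\rho_a}*\frac{(\partial\rho_b)^2}{\rho_b}\Big),$$
and hence $\int(\partial^2\rho)^2/\rho\le C$. For $s>0$, integration by parts gives
$$\int\frac{(\partial\rho)^4}{(\rho+s)^3}=\frac32\int\frac{(\partial\rho)^2\,\partial^2\rho}{(\rho+s)^2}.$$
By Cauchy--Schwarz, the left side is at most $\frac94\int(\partial^2\rho)^2/\rho$. Let $s\to0$, and recall that $\|\ip{Z_m}\theta/m\|_4\le C$.
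\end{proof}

\subsection{Adding one summand}
Fix $\delta=1/(20p)$, and define
$$g_v(w,y)=\log\frac{\gamma_v(w-y)}{\gamma_{v+1}(w)},\qquad\tilde g_v=\min\{g_v,v^{2\delta}\}.$$

\begin{lemma}\label{lem:increment}
Let $U=Z_j+\sqrt tG$ and $W=U+Y_{j+1}$, with densities $\rho_U,\rho_W$, where $t>0$ or $j\ge CN$. Suppose that $v=j+t$ satisfies $v\ge3$ and $N\le v^{1+\delta}$. Then
$$\mathcal D:=\int\EE\Big(\sqrt{\rho_U(w-Y)}-e^{\tilde g_v(w,Y)/2}\sqrt{\rho_W(w)}\Big)^2dw\le K(U)-K(W)+C\frac{\Phi(v)}v.$$
\end{lemma}

\begin{proof}
Both densities are bounded, so both entropies are finite. Write $g=g_v$, and let $Y'$ be a copy of $Y$ independent of $W$. We have
$$K(U)-K(W)=\EE\log\frac{\rho_U(U)}{\rho_W(W)}-\EE g(W,Y_{j+1}).$$
The inequality $(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b$ therefore gives
\begin{equation}\label{eq:DV}
\mathcal D\le K(U)-K(W)+\EE\big(g(W,Y_{j+1})-v^{2\delta}\big)_++\EE e^{\tilde g_v(W,Y')}-1 .
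\end{equation}
Since $\Phi(v)/v\ge v^{-3}$, errors of order $v^{-3}$ are harmless. Directly from the definition,
$$g(W,Y_{j+1})\le\frac{N+2|\ip U{Y_{j+1}}|+|Y_{j+1}|^2}{2v}.$$
The right side has $L^q$ norm at most $C_qv^\delta$. Taking $q$ large shows that the first expectation in \eqref{eq:DV} is $O(v^{-3})$.

For the second expectation, consider the event
$$\mathcal A=\big\{|Y'|\le v^{2/3}\text{ and }|\ip{Y_i}{Y'}|\le v+1\text{ for all }i\le j+1\big\}.$$
As $v^{2/3}/\sqrt N\ge v^{1/8}$, \eqref{eq:tails} gives $\PP(\mathcal A^c)\le Cv\exp(-cv^{1/(8p)})$. Since $2\delta<1/(8p)$, the contribution of $\mathcal A^c$ is $O(v^{-3})$.

On $\mathcal A$ we bound $\tilde g_v$ by $g$. Let $G'$ be a further standard Gaussian, and let the dot denote the bilinear product on $\mathbb C^N$. A Gaussian integration shows that
$$e^{g(w,Y')}=\EE_{G'}\exp\Big(w\cdot u-\frac{v+1}2\,u\cdot u\Big),\qquad u=\frac{Y'+iG'}{v+1}.$$
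Integrating out $G$ and the $Y_i$, we get
$$\EE\big[e^{g(W,Y')}\one_{\mathcal A}\big]=\EE\big[\Lambda(u)^{j+1}\one_{|Y'|\le v^{2/3}}\big],\qquad\Lambda(u)=e^{-u\cdot u/2}\,\EE_Y\big[e^{Y\cdot u}\one_{|Y\cdot\mathrm{Re}\,u|\le1}\big].$$

We always have $|\Lambda(u)|\le e^{|\mathrm{Im}\,u|^2/2}(1+C|\mathrm{Re}\,u|^2)$. Thus $|\Lambda(u)|^{j+1}\le\exp(Cv^{1/3}+|G'|^2/8)$ when $|Y'|\le v^{2/3}$. The region $|G'|>v^{2/3}$ therefore contributes at most $2^{N/2}\exp(Cv^{1/3}-v^{4/3}/8)=O(v^{-3})$.

In the remaining region $|u|\le2v^{-1/3}$. For every complex $x$, the number $e^x\one_{|\mathrm{Re}\,x|\le1}$ differs from $1+x+x^2/2+x^3/6$ by $O(|x|^4)$. So \eqref{eq:M} gives
$$\Lambda(u)=1+\tfrac16\kappa_3(u)+O(|u|^4),\qquad\kappa_3(u):=\EE_Y(Y\cdot u)^3=O(|u|^3).$$
In particular $(j+1)|\Lambda(u)-1|\le C$, and hence
$$\Lambda(u)^{j+1}=1+\tfrac{j+1}6\kappa_3(u)+O(v|u|^4+v^2|u|^6).$$
By \eqref{eq:tails} and Cauchy--Schwarz, removing the restrictions on $Y'$ and $G'$ from the first two terms costs $O(v^{-3})$. Finally, $\EE\kappa_3(u)=|\kappa_3|^2/(v+1)^3$ and $\EE|u|^k\le C_k(N/v^2)^{k/2}$. Altogether,
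$$\EE e^{\tilde g_v(W,Y')}-1\le C\Big(\frac{|\kappa_3|^2}{v^2}+\frac{N^2}{v^3}+\frac{N^3}{v^4}\Big).\qedhere$$
\end{proof}

Since $\mathcal D\ge0$ and $K(\sqrt tG)=0$, summing the lemma over $j$ gives $K(Z_m+\sqrt tG)\le C\Phi(t)$. By \eqref{eq:debruijn}, for $m\ge CN$,
\begin{equation}\label{eq:smoothing}
K_m\le C\Phi(t)+\frac t2J_m\qquad\text{whenever }t\ge3\text{ and }t^{1+\delta}\ge N.
\end{equation}

\subsection{The key inequality}
Let $Pf(z)=\EE f(z-Y)$. Exchangeability gives $\EE[Z_m/m\mid Z_{m+1}]=Z_{m+1}/(m+1)$. Also $\nabla\rho_{m+1}=P\nabla\rho_m$. Thus, for $m\ge CN$,
\begin{equation}\label{eq:projection}
\zeta_{m+1}\rho_{m+1}=P(\zeta_m\rho_m).
\end{equation}
Consequently $\zeta_d(Z_d)=\EE[\zeta_m(Z_m)\mid Z_d]$ for $d\ge m$, and $J_m$ is non-increasing. Put $L_m=K_m+J_m$.

\begin{lemma}\label{lem:key}
There is a constant $C_1\ge1$ such that, for $m\ge CN$,
$$J_m\le C_1(L_m-L_{m+1})+C\frac{\Phi(m)}m.$$
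\end{lemma}

\begin{proof}
Let $\eta\in(0,1/100)$ be a constant, to be fixed at the end, and assume $m\ge C_\eta N$. Constants without a subscript do not depend on $\eta$. Set $\psi_m=\sqrt{\rho_m}$ and $V_m=\zeta_m\psi_m$, with $V_m=0$ where $\rho_m=0$. Then $J_m=\int|V_m|^2$, which is finite by Lemma \ref{lem:crude}.

\emph{Step 1: the bulk.} Let
$$B=\big\{z:\ |z|\le\eta m,\ \ \rho_{m+1}(z)\ge e^{-\eta m}m^{-N/2}\big\}.$$
By \eqref{eq:shell} with $q=16$, both $Z_m$ and $Z_{m+1}$ lie in the ball $|z|\le\eta m$ with probability at least $1-C_\eta m^{-8}$. The part of this ball outside $B$ has $\rho_{m+1}$-mass at most $(2\pi em/N)^{N/2}e^{-\eta m}\le e^{-\eta m/2}$. Lemma \ref{lem:crude} gives $\|\zeta_k(Z_k)\|_4^2\le CN$ for $k=m,m+1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bulk}
\int_{B^c}|V_{m+1}|^2+\int_{|z|>\eta m}|V_m|^2\le C_\eta m^{-3}.
\end{equation}

\emph{Step 2: conditioning on the sum.} Fix $z\in B$ and let $\ell_z(y)=\rho_m(z-y)/\rho_{m+1}(z)$. With $r=\lceil m/2\rceil$, the function
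$$\frac{\rho_{m+1-r}(z-y_1-\dots-y_r)}{\rho_{m+1}(z)}$$
is a probability density with respect to the law of $(Y_1,\dots,Y_r)$. Each of its $r$ marginals is $\ell_z$. By Lemma \ref{lem:crude} it is at most $C^Ne^{\eta m}\le e^{2\eta m}$, so its relative entropy is at most $2\eta m$. Relative entropy with respect to a product measure dominates the sum of the marginal relative entropies. Hence
\begin{equation}\label{eq:posterior}
\EE\big(\sqrt{\ell_z(Y)}-1\big)^2\le\EE\big[\ell_z(Y)\log\ell_z(Y)\big]\le4\eta\qquad\text{for every }z\in B.
\end{equation}

\emph{Step 3: high frequencies.} On $B$, identity \eqref{eq:projection} reads $V_{m+1}(z)=\EE[\sqrt{\ell_z(Y)}\,V_m(z-Y)]$. By \eqref{eq:posterior},
$$|V_{m+1}|\le|PV_m|+2\sqrt\eta\,\sqrt{P|V_m|^2}\qquad\text{on }B.$$
Taking $L^2$ norms and using \eqref{eq:bulk}, we get $J_{m+1}\le\|PV_m\|_2^2+8\sqrt\eta J_m+C_\eta m^{-3}$. Let $\hat V_m$ be the unitary Fourier transform of $V_m$. Since $J_m-\|PV_m\|_2^2=\int(1-|\phi|^2)|\hat V_m|^2$, the gap \eqref{eq:gap} yields
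\begin{equation}\label{eq:high}
Q:=\int\min\{1,|\xi|^2\}|\hat V_m(\xi)|^2d\xi\le C(J_m-J_{m+1})+C\sqrt\eta J_m+C_\eta m^{-3}.
\end{equation}

\emph{Step 4: from differences to derivatives.} Put
$$a(z,y)=g_m(z,y)-g_m(z,0)=\frac{\ip zy}m-\frac{|y|^2}{2m}.$$
The function $\psi_m$ is Lipschitz, because $\rho_m\ge0$ has a bounded Hessian. Differentiating $s\mapsto e^{-a(z,sy)/2}\psi_m(z-sy)$ gives
$$e^{-a(z,y)/2}\psi_m(z-y)=\psi_m(z)-\frac12\int_0^1e^{-a(z,sy)/2}\ip y{V_m(z-sy)}ds .$$
Define
$$\Delta(z,y)=\psi_m(z-y)-e^{g_m(z,y)/2}\psi_{m+1}(z),\qquad b(z)=2\Delta(z,0).$$
Then the last identity can be rewritten as
\begin{equation}\label{eq:three}
\begin{aligned}
b(z)-\ip y{V_m(z)}={}&2e^{-a(z,y)/2}\Delta(z,y)\\
&+\int_0^1\big(e^{-a(z,sy)/2}-1\big)\ip y{V_m(z-sy)}ds\\
&+\int_0^1\ip y{V_m(z-sy)-V_m(z)}ds.
\end{aligned}
\end{equation}
Let $\chi(z,y)$ be the indicator of the set where $|z|\le\eta m$, $|\ip zy|\le\sqrt\eta m$ and $|y|^2\le\sqrt\eta m$. We multiply \eqref{eq:three} by $\chi$, square, and integrate against $dz$ and the law of $Y$.

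Where $\chi=1$, we have $|a(z,sy)|\le2\sqrt\eta$ and $g_m\le 2\sqrt\eta+N/(2m)\le1$, so that $g_m=\tilde g_m$. The first term on the right therefore contributes at most $C\mathcal D$, with $\mathcal D$ as in Lemma \ref{lem:increment} for $j=m$ and $t=0$. By isotropy, the second term contributes at most $C\eta J_m$. By Plancherel's theorem and \eqref{eq:M}, the third contributes at most
$$C\sup_{s\le1}\int\EE\Big[|Y\cdot\hat V_m(\xi)|^2\,\big|e^{is\ip\xi Y}-1\big|^2\Big]d\xi\le CQ .$$

For the left side, fix $|z|\le\eta m$. Markov's inequality gives $\PP(\chi(z,Y)=0)\le2\eta$. The variable $b(z)-\ip Y{V_m(z)}$ has second moment $b(z)^2+|V_m(z)|^2$, and by \eqref{eq:M} its $L^4$ and $L^2$ norms are comparable. So
$$\EE\Big[\chi(z,Y)\big(b(z)-\ip Y{V_m(z)}\big)^2\Big]\ge(1-C\sqrt\eta)\big(b(z)^2+|V_m(z)|^2\big)\ge\tfrac12|V_m(z)|^2$$
for small $\eta$. Combining these estimates with \eqref{eq:bulk} and \eqref{eq:high},
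$$J_m\le C(\mathcal D+J_m-J_{m+1})+C\sqrt\eta J_m+C_\eta m^{-3}.$$
Fix $\eta$ so small that the middle term can be absorbed on the left, and apply Lemma \ref{lem:increment}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Let $M\ge CN$ be an integer, with $C$ large. Take $m\ge M$ and $M^{1/(1+\delta)}\le t\le M$. By \eqref{eq:smoothing}, $L_m\le C\Phi(t)+tJ_m$. Since $t\,\Phi(m)/m\le\Phi(t)$, Lemma \ref{lem:key} gives
$$L_m\le C_1t(L_m-L_{m+1})+C_2\Phi(t)$$
for a constant $C_2\ge1$. Equivalently,
$$L_{m+1}-C_2\Phi(t)\le\Big(1-\frac1{C_1t}\Big)\big(L_m-C_2\Phi(t)\big).$$
Iterating, for every $r\ge0$,
\begin{equation}\label{eq:decay}
L_{m+r}\le C_2\Phi(t)+e^{-r/(C_1t)}L_m .
\end{equation}

Let $t_k=2^{-k}M$, and let $k_0$ be the largest $k$ with $t_k\ge M^{1/(1+\delta)}$. By \eqref{eq:debruijn} and Lemma \ref{lem:crude}, $L_M\le CM^2$. Also $\Phi(t_{k_0})\ge M^{-2}$ and $M/t_{k_0}\ge\frac12M^{\delta/(1+\delta)}$. As $M$ is large, \eqref{eq:decay} gives
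$$L_m\le2C_2\Phi(t_{k_0})\qquad\text{for all }m\ge2M.$$
Suppose that $L_m\le2C_2\Phi(t_{k+1})$ for some $m\ge M$ and $0\le k<k_0$. We have $\Phi(t_{k+1})\le8\Phi(t_k)$ and $16e^{-3}<1$. So \eqref{eq:decay} gives $L_{m+r}\le2C_2\Phi(t_k)$ for all $r\ge3C_1t_k$. Since $\sum_k\lceil3C_1t_k\rceil\le8C_1M$, where the sum is over $k<k_0$, we conclude that
$$L_m\le2C_2\Phi(M)\qquad\text{for all }m\ge C_3M,$$
with $C_3$ an integer constant.

Now sum Lemma \ref{lem:key} over $C_3M\le m<(C_3+1)M$. As $J_m$ is non-increasing and $L_m\ge0$, we get $MJ_d\le C\Phi(M)$ for every $d\ge(C_3+1)M$. Given $d\ge CN$, choose $M=\lfloor d/(C_3+1)\rfloor$. Then
$$I(\nu_d\|\gamma)=dJ_d\le C\Phi(M)\le C\cE_d .\eqno\square$$

\section{Lower bounds; Proof of Theorem \ref{thm:rate}}\label{sec:lower}
The upper bound in Theorem \ref{thm:rate} is a special case of Theorem \ref{thm:main}. For the lower bound we test against Hermite polynomials.

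\begin{lemma}\label{lem:test}
If $Y$ is isotropic and satisfies \eqref{eq:M}, then for every $d\ge1$,
$$H(\nu_d,\gamma)\ge c\,\frac{|\kappa_3|/\sqrt d+|\kappa_4|/d}{1+|\kappa_3|/\sqrt d+N/d}.$$
\end{lemma}

\begin{proof}
Let $k\in\{3,4\}$, let $B$ be a symmetric $k$-tensor with $|B|=1$, and put $h(x)=\EE\ip B{(x+iG)^{\otimes k}}$. This is a Hermite polynomial, with $\int h\,d\gamma=0$ and $\int h^2d\gamma=k!$.

Let $R=Y+iG$ and let $R_j=Y_j+iG_j$ be independent copies of it. The means of $R^{\otimes r}$ for $r=1,2,3,4$ are $0,0,\kappa_3,\kappa_4$. Moreover, $h(Z_d/\sqrt d)$ is a conditional expectation of
$$F=d^{-k/2}\Big\langle B,\Big(\sum_jR_j\Big)^{\otimes k}\Big\rangle.$$
Hence $\int h\,d\nu_d=d^{1-k/2}\ip B{\kappa_k}$ and $\|h\|_{L^2(\nu_d)}\le\|F\|_2$.

As in \eqref{eq:overlap}, $|\kappa_4|\le CN$ and $|\EE R^{\otimes r}\otimes\bar R^{\otimes r}|\le CN^{r/2}$. The covariance of $R^{\otimes r}$ thus has operator norm at most $CN^{r/2}$. For $r=1$ this norm is $2$.

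Expand $F$ over the partitions of its $k$ factors, with a different index $j$ for each block. Split each block $R_j^{\otimes r}$ into its mean and its centered part. Products of centered parts over different index sets are orthogonal, and covariance bounds tensorize. So each of the boundedly many resulting sums has $L^2$ norm at most a constant times a product of weights, one per block:
\begin{itemize}
\item centered blocks of sizes $1,2,3,4$ have weights $1$, $\sqrt{N/d}$, $N^{3/4}/d$ and $N/d^{3/2}$;
\item means of sizes $3$ and $4$ have weights $|\kappa_3|/\sqrt d$ and $N/d$.
\end{itemize}
Since $k\le4$, we obtain $\|F\|_2\le C(1+|\kappa_3|/\sqrt d+N/d)$. By Cauchy--Schwarz,
$$\Big|\int h\,d\nu_d-\int h\,d\gamma\Big|\le H(\nu_d,\gamma)\big(\|h\|_{L^2(\nu_d)}+\|h\|_{L^2(\gamma)}\big).$$
Take $B$ proportional to $\kappa_k$, for both values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
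We first show that algebraic relations among the entries of a tensor power force $|\kappa_4|\ge cN$. For a symmetric $N\times N$ matrix $B$,
$$\mathrm{Var}\ip{BY}Y=2|B|^2+\ip{\kappa_4}{B\otimes B}.$$
The linear map $B\mapsto\ip{BY}Y$ takes values in the polynomials of degree at most $2p$ in $X$. Its kernel has dimension at least $\binom{N+1}2-\binom{n+2p}{2p}$. This is at least $cN^2$ for large $n$, because the ratio of the second binomial coefficient to the first tends to $2/\binom{2p}p\le1/3$. On the kernel, the quadratic form defined by $\kappa_4$ equals $-2|B|^2$. Hence $|\kappa_4|^2\ge cN^2$, and Lemma \ref{lem:test} gives $H^2(\nu_d,\gamma)\ge c\min\{1,\cE_d\}$.

The vector $(Y+G)/\sqrt2$ also satisfies \eqref{eq:M}, and its third and fourth cumulants are constant multiples of those of $Y$. So the same lower bound holds for $H^2(\nu_d*\gamma,\gamma*\gamma)$. By convexity of relative entropy, applied to an optimal coupling,
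$$H^2(\nu_d*\gamma,\gamma*\gamma)\le\Ent(\nu_d*\gamma\|\gamma*\gamma)\le\tfrac12\mathcal W_2^2(\nu_d,\gamma).\qedhere$$
\end{proof}

\section{The third moment; Proof of Theorem \ref{thm:kappa}}\label{sec:kappa}
Regard $T$ as an element of $(\RR^n)^{\otimes p}$. Up to an isometry, the principal $Y$ is an orthogonal projection of the full $Y$. It therefore suffices to prove the upper bounds for the full tensor and the lower bounds for the principal one. Point 2 is immediate, and the upper bound in Point 1 is \eqref{eq:overlap}. Note that \eqref{eq:overlap} also applies to $X$, with $n$ in place of $N$.

\begin{proof}[Proof of the lower bound in Point 1]
Let $T$ be principal, and view $p$-tensors as $n^{p/2}\times n^{p/2}$ matrices. Then $X^{\otimes p}$ is a positive matrix of rank one, and
$$\EE\,\Tr\big((X^{\otimes p})^3\big)=\EE|X|^{3p}\ge n^{3p/2}.$$
Only $O(n^{p-1})$ entries have a repeated index, so $\EE|X^{\otimes p}-T|^2\le Cn^{p-1}$. By \eqref{eq:overlap}, $|\EE T|^2\le Cn^{p/2}$ and $|\Sigma|^2\le|\EE X^{\otimes2p}|^2\le Cn^p$.

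Let $\Pi$ project onto the eigenspaces of $\Sigma$ with eigenvalues at most $\lambda$, and put $T_0=\Pi(T-\EE T)$. The remaining eigenvalues sum to at most $|\Sigma|^2/\lambda$. Therefore
$$\EE|X^{\otimes p}-T_0|^2\le Cn^p(\lambda^{-1}+n^{-1}).$$
Both $|X^{\otimes p}|$ and $|T_0|$ have $L^4$ norm at most $Cn^{p/2}$. For matrices, $|\Tr B^3-\Tr B'^3|\le3|B-B'|\max\{|B|,|B'|\}^2$. Choosing $\lambda$ to be a large constant, we get $\EE\,\Tr\,T_0^3\ge\frac12n^{3p/2}$.

On the other hand, $T_0$ is the image of $Y$ under a map of operator norm at most $\sqrt\lambda$. The trilinear form $\Tr(B_1B_2B_3)$ has Hilbert--Schmidt norm $n^{3p/4}$. So $\EE\,\Tr\,T_0^3\le\lambda^{3/2}n^{3p/4}|\kappa_3|$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Point 3]
By \cite{BKL,BK}, every isotropic log-concave $X$ satisfies $\mathrm{Var}f(X)\le C\,\EE|\nabla f(X)|^2$, with a universal constant. We deduce a bound on the cumulant tensors $k_r$ of $X$, using the Appell polynomials that also appear in \cite{BK}. Let
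$$P_r(x)=\nabla_z^r\Big(e^{\ip zx}/\EE e^{\ip zX}\Big)\Big|_{z=0}.$$
For $r\ge1$ and symmetric $B$, we have $\EE P_r(X)=0$ and $\partial_j\ip B{P_r}=r\ip{B(e_j)}{P_{r-1}}$. Applying the Poincar\'e inequality $r$ times gives $\EE\ip B{P_r(X)}^2\le C_r|B|^2$. Since $k_{r+1}=\EE[X\otimes P_r(X)]$, it follows that $|k_{r+1}|^2\le C_rn$.

The moment tensor $\EE X^{\otimes k}$ is a sum of products of cumulants, indexed by the partitions of $\{1,\dots,k\}$ without singletons. A partition with $s$ blocks contributes a tensor of squared norm at most $C_kn^s$. As $3p$ is odd,
\begin{equation}\label{eq:odd}
|\EE X^{\otimes3p}|^2\le Cn^{(3p-1)/2}.
\end{equation}

Next, view $\EE X^{\otimes2p}$ as an operator on $p$-tensors, and divide the partitions into three kinds.
\begin{itemize}
\item The matchings between the first and last $p$ indices sum to $p!\,\Id$ on $\Sym^p(\RR^n)$.
\item A partition with a block inside one of the two halves contributes an operator of rank at most $n^{p-2}$.
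\item Every other partition has at most $p-1$ blocks. Its contribution has squared norm at most $Cn^{p-1}$.
\end{itemize}
The sum of the terms of the third kind thus has at most $Cn^{p-1}$ singular values larger than $1$. So there is a subspace $E_0\subset\Sym^p(\RR^n)$, of codimension at most $Cn^{p-1}$, such that every $B\in E_0$ satisfies
$$\EE\ip B{X^{\otimes p}}=0,\qquad\ip{\Sigma B}B\ge(p!-1)|B|^2\ge|B|^2.$$

Put $E=\Sigma^{1/2}E_0$. If $\theta=\Sigma^{1/2}B\in E$, then $\ip\theta Y=\ip B{X^{\otimes p}}$ and $|B|\le|\theta|$. Thus the projection of $Y$ onto $E$ is the image of $X^{\otimes p}$ under a linear contraction. By \eqref{eq:odd}, the restriction of $\kappa_3$ to $E$ has squared norm at most $Cn^{(3p-1)/2}$. If $\Pi$ projects onto $E^\perp$, the remaining entries of $\kappa_3$ contribute at most
$$3\,\EE\big[\ip{\Pi Y}{Y'}\ip Y{Y'}^2\big]\le C\sqrt{\dim E^\perp}\,N\le Cn^{(3p-1)/2},$$
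by Cauchy--Schwarz and \eqref{eq:overlap}.

Finally, let $X$ have independent centered exponential coordinates. The products $X_I=\prod_{i\in I}X_i$ over $p$-sets $I$ are orthonormal. Consider triples $(I_1,I_2,I_3)$ in which one index belongs to all three sets, and every other index of their union belongs to exactly two. There are at least $cn^{(3p-1)/2}$ such triples, and each has $\EE X_{I_1}X_{I_2}X_{I_3}=2$.
\end{proof}

\section{Stein's discrepancy; Proof of Theorem \ref{thm:stein}}\label{sec:stein}
Tensor powers need not satisfy a Poincar\'e inequality, but the following substitute is enough.

\begin{lemma}\label{lem:poincare}
Let $X$ be log-concave and let $Y=F(X)$ be isotropic in $\RR^N$, where $F$ is a polynomial map of degree at most $p$. For $1<q<2$ and smooth $h$ with bounded gradient,
$$\|h(Y)-\EE h(Y)\|_q\le C_q\sqrt N\,\|\nabla h(Y)\|_2 .$$
\end{lemma}

\begin{proof}
Define $r$ by $1/q=1/2+1/r$. We claim that for every log-concave $\sigma$ with $\int h(F)d\sigma=0$,
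\begin{equation}\label{eq:needle}
\int|h(F)|^qd\sigma\le\int|\nabla h(F)|^2d\sigma+C_q\int|F|^rd\sigma .
\end{equation}
By approximation, we may assume that $\sigma$ has compact support. We use the localization theorem of \cite{FG}. It states that, among log-concave measures on a compact convex set satisfying two constraints $\int f_i\,d\sigma\ge0$ with continuous $f_i$, the integral of a continuous function is maximized by a measure of dimension at most two. Take $f_1=-f_2=h(F)$. The case of a point mass is trivial, so after an affine change of variables we may assume that $\sigma$ is isotropic in dimension one or two.

Such a measure satisfies the $L^q$ Poincar\'e inequality with a bounded constant \cite{KLS}. It also has bounded moments, and its density is bounded below on a fixed ball about the origin \cite[Section 5]{LoV}. Comparing both sides with the coefficients of $F$ shows that $\|DF\|_r\le C_q\|F\|_r$. By H\"older's inequality,
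$$\|h(F)\|_q\le C_q\|F\|_r\|\nabla h(F)\|_2,$$
and Young's inequality gives \eqref{eq:needle}.

Now apply \eqref{eq:needle} to $\lambda(h-\EE h(Y))$, optimize over $\lambda>0$, and use $\|Y\|_r\le C_q\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Let $f:\RR^N\to\RR^N$ be smooth with bounded derivatives, normalized so that $\EE|Df(Z_d)|^2\le1$. Integration by parts gives
$$\EE\ip{\zeta_d(Z_d)}{f(Z_d)}=\EE\big[\ip{Z_d}{f(Z_d)}/d-\mathrm{div}f(Z_d)\big].$$
By rescaling and the Riesz representation theorem, $S(\nu_d)$ is at most the supremum of this quantity over all such $f$.

Put $m=\lfloor d/2\rfloor$ and $\mathcal F_i=\sigma(Y_1,\dots,Y_i)$. Write $\zeta_m(Z_m)=\sum_{i\le m}\Delta_i$ as a sum of martingale differences, and set
$$u_i(y)=\EE[f(Z_d-Y_i+y)\mid\mathcal F_{i-1}],\qquad B_i=\EE[Df(Z_d)\mid\mathcal F_{i-1}].$$
By \eqref{eq:projection},
$$\EE\ip{\zeta_d(Z_d)}{f(Z_d)}=\sum_{i\le m}\EE\ip{\Delta_i}{B_iY_i}+\sum_{i\le m}\EE\ip{\Delta_i}{u_i(Y_i)-B_iY_i}.$$
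The first sum is at most $\sum_i\|\Delta_i\|_2\le\sqrt{mJ_m}$, which is at most $C\sqrt{\cE_d}$ by Theorem \ref{thm:main}.

Given $\mathcal F_{i-1}$, the matrix $Df(Z_d)$ is a symmetric function of at least $m$ independent copies of $Y$. Its centered conditional expectations on the individual copies are orthogonal and have equal norms, an observation used in \cite{DKS}. Hence $\EE|Du_i(Y_i)-B_i|^2\le1/m$.

Fix $\theta\in(0,1)$, and define $s>2$ by $1/s=(1-\theta)/2+\theta/4$. Apply Lemma \ref{lem:poincare}, conditionally on $\mathcal F_{i-1}$, to each coordinate of $u_i(y)-B_iy$, with $q$ dual to $s$. By H\"older and Cauchy--Schwarz, the second sum is at most
$$C_\theta\sqrt N\Big(\sum_{i\le m}\sum_{a\le N}\|\Delta_{i,a}\|_s^2\Big)^{1/2}.$$
We have $\sum_{i,a}\|\Delta_{i,a}\|_2^2=J_m\le C\cE_d/d$. Lemma \ref{lem:crude} gives $\sum_{i,a}\|\Delta_{i,a}\|_4^2\le Cd^2$. Interpolating and using $\cE_d/d\ge d^{-3}$, we bound the double sum by $Cd^{5\theta}\cE_d/d$. Therefore
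$$S^2(\nu_d)\le C_\theta\,\cE_d\big(1+Nd^{5\theta-1}\big).$$
Choose $5\theta=\epsilon/(p+\epsilon)$.
\end{proof}

\end{document}
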